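\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newtheorem{prop}{Proposition}
\allowdisplaybreaks[1]

\begin{document}

\title{Transient heat conduction in arbitrary composite walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one explicit formula for the temperature in a one-dimensional wall with an arbitrary distribution of heat capacity and thermal resistance. The wall may be finite or infinite and may have infinitely many layers, in perfect or imperfect contact. Its coefficients need not be continuous, bounded, or bounded away from zero. The formula is a limit of sums, with universal weights, of integrals of the given data against derivatives of a Gaussian. With $N$ terms and suitable weights, the heat kernel is obtained with a uniform error $O(N^{-\alpha})$ if and only if $\alpha<1/2$. We also find the sharp bound on the contrast of the wall below which no weights are needed.
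\end{abstract}

\section{Introduction}

The temperature in a wall whose properties depend on one coordinate $X$ obeys
\begin{equation}\label{phys}
\mathsf c(X)u_t=(\kappa(X)u_X)_X,
\end{equation}
where $\mathsf c$ is the heat capacity per unit volume and $\kappa$ is the conductivity. Temperature and flux are continuous across a perfect contact. Across an imperfect one, the temperature jumps in proportion to the flux.

Deconinck, Pelloni and Sheils \cite{DPS} used the Fokas Method to solve \eqref{phys} explicitly for two and three homogeneous layers. Finitely many layers were treated in \cite{SD,Sheils}, with imperfect contact in \cite{Sheils}, by means of a linear system whose size grows with the number of layers. General conditions at one interface are considered in \cite{CHK}. Closest to our work is that of Farkas and Deconinck \cite{FD1,FD2}, who pass to the limit of many layers and obtain a contour integral of a quotient of two series of multiple integrals. For \eqref{phys} they assume that the coefficients are absolutely continuous, that $\kappa/\mathsf c$ is bounded above and below, and that $(\log \mathsf c\kappa)'$ is integrable. They note that piecewise continuous coefficients could be included, and raise the possibility of relaxing the integrability condition. That condition excludes, for instance, infinite periodic walls with nonconstant $\mathsf c\kappa$.

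Here all of these assumptions are removed. A change of coordinate encodes any wall by a measurable function $b$ with $|b|\le1$, and we show that its heat kernel is
\begin{equation}\label{intro}
K(x,y,t)=\lim_{N\to\infty}\sum_{n=0}^N\Bigg(\prod_{i=0}^{n-1}\frac{2N-2i}{2N-i}\Bigg)\int_{Z_n(x,y)}b(s_1)\cdots b(s_n)\,g_t^{(n)}(L)\ud s .
\end{equation}
In this formula $g_t(L)=(4\pi t)^{-1/2}e^{-L^2/4t}$, the set $Z_n(x,y)$ consists of those $s\in\RR^n$ for which the path $x,s_1,\dots,s_n,y$ reverses its direction at every $s_i$, and $L$ is the length of that path. The term $n=0$ is $g_t(|x-y|)$. No eigenvalue, determinant or derivative of a coefficient appears.

For general coefficients, the classical theory of strings and diffusions \cite{KK,McKean} represents the kernel through solutions of an ordinary differential equation and their Weyl functions or spectral measures. The content of \eqref{intro} is that none of these has to be found. Several of our tools are borrowed. The coordinate is the trace normalization of canonical systems \cite{Remling}. Sums over multiply reflected paths go back to Bremmer \cite{Bremmer}, and their convergence for waves was studied by Atkinson \cite{Atkinson}. Expanding in a contrast parameter, and improving convergence by changing that parameter, is standard for static composites \cite{EM,MSM}; see \cite{OLV} for a related device for waves. The main difficulty here is to obtain estimates, uniform over all walls, at a point on the boundary of the domain of analyticity.

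Section~\ref{sec:inf} derives the formula on the whole line, with different temperatures at the two infinities, and bounds its error. Section~\ref{sec:ladder} shows that the range of exponents in this bound is exact. Section~\ref{sec:contrast} finds the contrast below which the weights in \eqref{intro} can be omitted. Finite walls are treated in Section~\ref{sec:other}.

\section{An infinite domain with arbitrary layers}\label{sec:inf}

Let $\mathsf M$ and $\mathsf R$ be the cumulative capacity and resistance, so that $\mathrm d\mathsf M=\mathsf c\ud X$ and $\mathrm d\mathsf R=\mathrm dX/\kappa$. Fix $e_0>0$ and put $x=(\mathsf M/e_0+e_0\mathsf R)/2$. Then
\[
\mathrm d\mathsf M=e_0(1+b)\ud x,\qquad \mathrm d\mathsf R=e_0^{-1}(1-b)\ud x,\qquad b=\frac{\mathsf c\kappa-e_0^2}{\mathsf c\kappa+e_0^2}.
\]
The first two relations also define $b$ when $\mathsf M$ and $\mathsf R$ have singular parts. A contact resistance becomes an interval with $b=-1$, and a lumped capacity becomes an interval with $b=1$. Accordingly, a \emph{wall} is any measurable $b:\RR\to[-1,1]$ other than the two constants $\pm1$, which have no resistance or no capacity at all. We write $m=1+b$ and $r=1-b$.

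We look for a temperature $u$ and a flux $e_0J$ satisfying the equations and the initial condition
\begin{equation}\label{pde}
m\,u_t=-J_x,\qquad u_x=-rJ,\qquad u(x,0)=f(x),\qquad x\in\RR,\ t>0,
\end{equation}
with prescribed temperatures $\gamma^L$ at $-\infty$ and $\gamma^R$ at $+\infty$. The interface conditions are contained in \eqref{pde}.

\subsection{The solution and its transform}

We understand \eqref{pde} in the usual finite-energy sense. Let $\mathcal H$ be the space of locally absolutely continuous $v$ with $v'=-rJ_v$ and $\|v\|^2=\int(m|v|^2+r|J_v|^2)<\infty$. Since $|v(x)-v(y)|\le\sqrt{2|x-y|}\,\|v\|$ and $m\not\equiv0$, this is a Hilbert space with continuous point evaluations. Since $r\not\equiv0$, there is a function $\chi$, equal to $\gamma^L$ near $-\infty$ and to $\gamma^R$ near $+\infty$, with $\chi'=-rJ_\chi$ and $J_\chi$ bounded and compactly supported. We assume that
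\begin{equation}\label{data}
\int m|f-\chi|^2\ud x<\infty .
\end{equation}
We call $u$ a solution if $u-\chi:(0,\infty)\to\mathcal H$ is continuous, integrable at $t=0$, and
\[
\int m\,(u(t)-f)\varphi\ud x+\int_0^t\!\!\int rJ_uJ_\varphi\ud x\ud\tau=0\qquad\text{for all }\varphi\in\mathcal H .
\]
Uniqueness follows by testing the difference of two solutions with the conjugate of its time integral. With Laplace variable $p^2$, the transform $v$ of $u-\chi$ should satisfy
\begin{equation}\label{LM}
\int(p^2mv\varphi+rJ_vJ_\varphi)=\int m(f-\chi)\varphi-p^{-2}\int rJ_\chi J_\varphi .
\end{equation}
After division by $p$ the form is coercive for $\Re p>0$. The Lax--Milgram lemma gives a unique $v$, holomorphic in $p$, with $\|v\|=O(1/|p|)$ as $p\to\infty$ in $|\arg p|\le\pi/3$. Hence the solution exists, and it is obtained from its transform by
\[
\mathcal I[F](t)=\frac1{\pi i}\int_{\mathcal C}e^{p^2t}F(p)\,p\ud p .
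\]
Here $\mathcal C$ is the upward oriented boundary of $\{|p|>t^{-1/2},\ |\arg p|<\pi/4+\eta\}$, and $\eta>0$ may be taken as small as we please.

Let $G(\cdot,x)\in\mathcal H$ solve \eqref{LM} with right-hand side $\varphi(x)$. The heat kernel is $K=\mathcal I[G]$. Taking $\varphi=G(\cdot,x)$ in \eqref{LM} shows that the transform of $u$ is
\begin{equation}\label{uhat}
\hat u(x)=\int m(f-\chi)G(\cdot,x)+p^{-2}\Big(\chi(x)-\int rJ_\chi J_{G(\cdot,x)}\Big).
\end{equation}

\subsection{Complex contrast}

Replace $b$ by $zb$ with $z\in\CC$, and put $m_z=1+zb$, $r_z=1-zb$. With the flux written as $pj$, the transformed homogeneous equations for $\psi=(v,j)$ are
\begin{equation}\label{ode}
v'=-p\,r_zj,\qquad j'=-p\,m_zv .
\end{equation}
Call $(z,p)$ \emph{regular} if \eqref{ode} has nonzero solutions $\psi_\pm$, with Wronskian $W=v_-j_+-v_+j_-$, such that for all $x$
\[
|\psi_\pm(y)|\le Ce^{-c|p||x-y|}|\psi_\pm(x)|\quad\text{when }\pm(y-x)\ge0,\qquad |W|\ge c|\psi_+(x)||\psi_-(x)| .
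\]
The Green matrix of \eqref{ode} is then bounded by $Ce^{-c|p||x-y|}$. By a Neumann series, a Green matrix with such a bound exists for all nearby $(z,p)$ and depends holomorphically on them. The response to a unit heat source at $x$, which is a jump of $j$ by $1/p$, is
\begin{equation}\label{Psi}
\Psi_x(y)=\big(G^z(y,x),\,j_x(y)\big)=\frac{v_\mp(x)}{pW}\,\psi_\pm(y),\qquad \pm(y-x)>0 .
\end{equation}
In particular $G^z$ is symmetric. Integrating the derivative of the Wronskian of $\partial_z\Psi_x$ and $\Psi_y$ gives
\begin{equation}\label{dz}
\partial_zG^z(x,y)=-p^2\int b\;\Psi_x\cdot\Psi_y ,
\end{equation}
where the dot product is bilinear. We set $K^z=\mathcal I[G^z]$, $\hat u^z(x)=\int G^z(\cdot,x)\,mf$ and $u^z=\mathcal I[\hat u^z]$.

These functions have explicit Taylor coefficients at $z=0$. If $\Psi_y=(v,j)$, then $A^\pm=(v\pm j)/2$ satisfy
\[
\pm(A^\pm)'+pA^\pm=-pzb\,A^\mp+\frac{1}{2p}\boldsymbol\delta_y ,
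\]
with $\boldsymbol\delta_y$ the Dirac mass. The inverse of $p\pm\partial_x$ has kernel $e^{-p|x-s|}$ on $\pm(x-s)>0$. Iteration gives, for small $z$,
\[
G^z=\sum_{n\ge0}z^nG_n,\qquad G_n(x,y)=\frac{(-p)^n}{2p}\int_{Z_n(x,y)}b(s_1)\cdots b(s_n)e^{-pL}\ud s ,
\]
the series converging because $\int_{Z_n}e^{-aL}\ud s\le2a^{-n}$ for $a>0$. Since $(-p)^ne^{-pL}/2p$ is the transform of $g_t^{(n)}(L)$, the coefficients of $K^z$ and $u^z$ are
\begin{equation}\label{Kn}
K_n(x,y,t)=\int_{Z_n(x,y)}b(s_1)\cdots b(s_n)\,g_t^{(n)}(L)\ud s,\qquad u_n(x,t)=\int K_n(x,y,t)m(y)f(y)\ud y .
\end{equation}
These integrals converge absolutely. Indeed, Cauchy's estimate on a circle of radius $\sqrt n$ gives $|g_1^{(n)}(L)|\le\frac12n!\,n^{-n/2}e^{n/4-L^2/8}$. Together with $e^{-L^2/16}\le e^{4n-\sqrt nL}$ and scaling, this yields
\begin{equation}\label{local}
\int_{Z_n(x,y)}|g_t^{(n)}(L)|\,e^{L^2/16t}\ud s\le t^{-1/2}e^{5n}.
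\end{equation}
It remains to continue from $z=0$ to $z=1$. In the rest of this section, the constants $c,C>0$ never depend on the wall.

\subsection{Energy inequalities}

Let $0<d\le1$ and put
\[
D_0=m|v|^2+r|j|^2\ge2\min(|v|^2,|j|^2),\qquad D=D_0+d|\psi|^2\ge\sqrt d\,|vj| .
\]
Suppose that $V(\psi)$ is real, Lipschitz on the unit sphere, satisfies $V(a\psi)=|a|^2V(\psi)$ and $|V|\le|vj|$, and that along all solutions of \eqref{ode}
\begin{equation}\label{lyap}
-V'\ge c|p|D .
\end{equation}
A solution with $v(x_1)=0$ has $V\ge0$ to the left of $x_1$. Normalizing it and letting $x_1\to\infty$ along a subsequence, we obtain a solution $\psi_+$ with $V>0$ everywhere. For this solution
\begin{equation}\label{decay}
c|p|\int_x^\infty D\le V(x),\qquad V(y)\le V(x)\,e^{-c|p|\sqrt d\,(y-x)}\quad(y\ge x).
\end{equation}
In the same way there is a solution $\psi_-$ with $V<0$ and the reflected estimates. As $|\psi|$ changes by a bounded factor over a distance $1/|p|$, we have $\pm V(\psi_\pm)\ge cd|\psi_\pm|^2$. If $\psi_\pm(x)$ are unit vectors, then after a change of phase they are within $\sqrt2|W|$ of each other, so that at $x$
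\begin{equation}\label{WV}
V(\psi_+)-V(\psi_-)\le C|W| .
\end{equation}
Thus \eqref{lyap} implies that $(z,p)$ is regular. We establish \eqref{lyap} in two regions of $z$, for $|\arg p|\le\pi/4+\eta$.

\medskip\noindent\emph{Away from $z=1$.}
Let $\mathcal O=\{z:|\arg(1+z)|<\pi/4,\ |\arg(1-z)|<\pi/4\}$. For $V=\Re(j\bar v)$ we have $-V'=\Re(pm_z)|v|^2+\Re(pr_z)|j|^2$, and $m_z,r_z$ lie on the segment from $1-z$ to $1+z$. So \eqref{lyap} holds with $d=1$ on any compact subset of $\mathcal O$, if $\eta$ is small. In particular $|K^z|\le Ct^{-1/2}$ there.

\medskip\noindent\emph{Near $z=1$.}
Fix $0<\sigma<\pi/4$ and $0<\epsilon<1/2$, and write $k_\rho=\frac18\sin\rho$. Choose $\eta\le\sigma/12$ with $12\eta\le\epsilon k_{\sigma/4}$. Let
\[
\mathcal N=\{z:\ 0<|1-z|\le d_0,\ |\arg(1-z)|\le\pi/2-\sigma\},
\]
where $d_0$ is small in terms of $\sigma$ and $\eta$. For $z\in\mathcal N$ put $q=zp$ and $\delta=(1-z)/z$, so that
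\[
pm_z=q(m+\delta),\qquad pr_z=q(r+\delta).
\]
Let $d=|\delta|$, $\theta=\arg q$ and $\vartheta=\arg\delta$. We may assume that $|\arg z|\le\eta$ and $d\le k_\eta$. Then
\[
|\theta|\le\pi/4+2\eta,\qquad |\theta|+|\vartheta|/2\le\pi/2-\sigma/4 .
\]
To cover so wide a sector we rotate $j\bar v$ through an angle that depends slowly on $|j/v|$. For $\rho=\sigma/4$ or $\rho=\eta$, and $k=k_\rho$, let
\[
V=\Re\big(e^{i\omega(\xi)}j\bar v\big),\qquad\xi=\log|j/v| ,
\]
where $\omega$ is a real $C^1$ function with
\[
|\omega|\le\frac\pi2-\rho-|\theta|,\qquad|\omega'|\le k,\qquad\omega(\xi)=\frac\vartheta2\operatorname{sgn}\xi\quad\text{if }de^{2|\xi|}\ge k .
\]
Put $k'_\rho=ke^{-8/k}$. Once $d<k'_\rho$, such functions exist, and on the interval $de^{2|\xi|}\le k'_\rho$ we may prescribe for $\omega$ any constant allowed by the first inequality. The function $V$ is $C^1$, with an absolute Lipschitz constant on the unit sphere. By \eqref{ode}, $|vj||\xi'|\le|q|D$, and therefore
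\[
-V'/|q|\ge8kD_0+d\cos(\theta+\vartheta+\omega)|v|^2+d\cos(\theta+\vartheta-\omega)|j|^2-kD .
\]
Suppose that $|j|\le|v|$; the other case is symmetric. Then $d|j|^2\le kD_0/2$. Moreover, either $\omega=-\vartheta/2$ and the first cosine is at least $8k$, or $d|v|^2\le k|j|^2\le kD_0/2$. Replacing both cosines by $8k$ thus costs at most $2kD_0$, and we get $-V'\ge k|q|D$. This is \eqref{lyap}.

\subsection{The limit $z\to1$}

Let $z\in\mathcal N$, let $V$ be one of the functions above with $\rho=\sigma/4$, and normalize $|\psi_\pm(x)|=1$. We first show that
\begin{equation}\label{norms}
\int_x^\infty|\psi_+|\le\frac{C}{|p|}\,d^{-3/4},\qquad\int_x^\infty|\psi_+|^2\le\frac C{|p|}\,d^{-1/2-\epsilon}.
\end{equation}
The same bounds hold for $\psi_-$ on $(-\infty,x)$.

The first follows from \eqref{decay} and the Cauchy--Schwarz inequality on consecutive intervals of length $1/(|p|\sqrt d)$. For the second, let $x_*$ be the first point of $[x,\infty)$ at which $de^{2|\xi|}\ge k'_\eta$ or $V\le\sqrt d$. By \eqref{decay}, $x_*-x\le C\log(1/d)/(|p|\sqrt d)$. Each of the functions constructed with $\rho=\eta$ decreases strictly to zero along $\psi_+$, so it is positive there. Prescribing the two constants $\omega=\pm(\pi/2-\eta-|\theta|)$, we find $|\arg(j/v)|<|\theta|+\eta$ on $[x,x_*)$. On that interval $qj\bar v$ and $qv\bar j$ have arguments of modulus at most $\pi/2+5\eta$, whence
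\[
\tfrac12(|\psi_+|^2)'=-\Re\big(q(r+\delta)j\bar v+q(m+\delta)v\bar j\big)\le12\eta|q||vj| .
\]
Since $D\ge2|vj|^2/|\psi_+|^2\ge2V|vj|/|\psi_+|^2$, it follows that
\[
(\log|\psi_+|^2)'\le12\eta|q|D/V\le-\epsilon(\log V)' .
\]
Hence $|\psi_+|^2\le d^{-\epsilon/2}$ on $[x,x_*]$. As $V\le e^{-|\xi|}|\psi_+|^2$, both alternatives defining $x_*$ give $V(x_*)\le Cd^{(1-\epsilon)/2}$. By \eqref{decay}, $\int_{x_*}^\infty|\psi_+|^2\le CV(x_*)/(|p|d)$. Adding the two parts proves \eqref{norms}.

Next we bound $W$ from below, independently of $d$. For $\ell>0$ let
\[
\mu_\ell(x)=1-\Big|\frac1{2\ell}\int_{x-\ell}^{x+\ell}b\,\Big| .
\]
For every wall and every $x$ this is positive once $\ell$ is large. We claim that
\begin{equation}\label{Wlow}
|W|\ge\frac{c\,\mu_\ell(x)}{\ell|p|}\qquad\text{if }\ell|p|\ge1 .
\end{equation}
By scaling, take $\ell=1$. Let $M_\pm$, $R_\pm$ and $E_\pm$ be the integrals of $m$, $r$ and $D(\psi_\pm)$ over the interval between $x$ and $x\pm1$. On that interval, \eqref{ode} and the Cauchy--Schwarz inequality give $|\psi_\pm(s)-\psi_\pm(x)|^2\le C|p|^2E_\pm$. Therefore, by \eqref{decay} and \eqref{WV},
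\[
\sum_\pm\big(M_\pm|v_\pm(x)|^2+R_\pm|j_\pm(x)|^2\big)\le C|p|^2(E_++E_-)\le C|p||W| .
\]
Replacing $\psi_-(x)$ by $\psi_+(x)$ changes the left side by $O(|W|)$ and makes it at least $\min(M_++M_-,R_++R_-)=2\mu_1(x)$. This proves \eqref{Wlow}.

Now let $\ell\ge\sqrt t$, $p\in\mathcal C$ and $B(x)=\ell/\mu_\ell(x)<\infty$. From \eqref{Psi}, \eqref{decay}, \eqref{norms} and \eqref{Wlow},
\begin{equation}\label{Psibounds}
|\Psi_x(x\pm0)|\le CB,\quad\int D(\Psi_x)\le\frac{CB^2}{|p|},\quad\|\Psi_x\|_{L^1}\le\frac{CB}{|p|d^{3/4}},\quad\|\Psi_x\|_{L^2}^2\le\frac{CB^2}{|p|d^{1/2+\epsilon}} .
\end{equation}
Thus every sequence $z\to1$ in $\mathcal N$ has a subsequence along which $\Psi_x$ converges locally uniformly. The limit $(v,j)$ solves \eqref{ode} with $z=1$ away from $x$, has the same jump at $x$, and satisfies $\int D_0<\infty$.

For $\varphi\in\mathcal H$ the product $j\varphi$ has limits at $\pm\infty$, since its derivative is integrable there. These limits vanish. Indeed, $j$ and $\varphi$ are $O(|s|^{1/2})$, so a nonzero limit would force $\min(|j|^2,|\varphi|^2)\ge c/|s|$, contrary to $\int(r|j|^2+m|\varphi|^2)<\infty$. Integration by parts now shows that $v=G(\cdot,x)$ and $rpj=rJ_{G(\cdot,x)}$.

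Hence $G^z\to G$. By \eqref{dz} and \eqref{Psibounds}, $|\partial_zG^z(x,y)|\le C|p|B(x)B(y)d^{-1/2-\epsilon}$. Integrating along the segment from $z$ to $1$, and then over $\mathcal C$, we obtain
\begin{equation}\label{holder}
|K^z(x,y,t)-K(x,y,t)|\le Ct^{-3/2}B(x)B(y)\,|1-z|^{1/2-\epsilon}.
\end{equation}
This also holds on compact subsets of $\mathcal O$, because there $|K^z|\le Ct^{-1/2}$, while $B\ge\sqrt t$ and $1-d_0\in\mathcal O\cap\mathcal N$.

For the temperature, write $m=m_z+(1-z)b$ and integrate by parts:
\[
\hat u^z(x)=\int m(f-\chi)G^z(\cdot,x)+p^{-2}\Big(\chi(x)-\int rJ_\chi\,pj_x\Big)+(1-z)\int b\chi\,G^z(\cdot,x).
\]
By \eqref{Psibounds} the last term is $O(d^{1/4})$, and $G^z(\cdot,x)$ is bounded, hence weakly convergent, in $L^2(m\ud x)$. So $\hat u^z(x)$ tends to \eqref{uhat}, boundedly on $\mathcal C$, and
\begin{equation}\label{ulim}
u^z(x,t)\to u(x,t)\qquad\text{as }z\to1\text{ in }\mathcal N .
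\end{equation}

\subsection{Summation}

We use the transfer theorem of Flajolet and Odlyzko \cite{FO}. Let $F$ be holomorphic in
\[
\Delta=\{\zeta:\ |\zeta|<1+\varrho,\ \zeta\ne1,\ |\arg(1-\zeta)|<\pi/2+\varrho\},\qquad\varrho>0,
\]
with $|F|\le A|1-\zeta|^{-a}$ there. Then its $N$-th Taylor coefficient satisfies $|[\zeta^N]F|\le C(a,\varrho)AN^{a-1}$. If also $F=o(|1-\zeta|^{-a})$ as $\zeta\to1$, the coefficient is $o(N^{a-1})$.

Given $1/2\le\nu<1$, choose $\sigma$ above so that $\nu\pi/2<\pi/2-\sigma$. For $0<h\le1/2$ define $z(\zeta)$ by
\begin{equation}\label{map}
\frac1{1-z(\zeta)}=\frac{1-h}{(1-\zeta)^{1/2}}+\frac h{(1-\zeta)^{\nu}} .
\end{equation}
For small $\varrho$ and $\zeta\in\Delta$, both terms on the right have arguments of the same sign and of modulus less than $\pi/2-\sigma$. Hence $|\arg(1-z)|<\pi/2-\sigma$ and
\[
|1-z|\le\min\big(2|1-\zeta|^{1/2},\,h^{-1}|1-\zeta|^\nu\big).
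\]
So $z(\zeta)\in\mathcal N$ when $|1-\zeta|\le d_0^2/4$.

The rest of $\Delta$ is mapped into a compact subset of $\mathcal O$ if $h$ and $\varrho$ are small. By continuity it suffices to check this for $h=0$ and $|\zeta|\le1$, $\zeta\neq1$. In that case $1-z=\sqrt{1-\zeta}$ has modulus at most $\sqrt2$ and argument of modulus less than $\pi/4$. Therefore $1+z=2-\sqrt{1-\zeta}$ also has argument of modulus less than $\pi/4$.

Define the weights
\begin{equation}\label{weights}
w_{N,n}=\frac{[\zeta^N]\,(1-\zeta)^{-1/2}z(\zeta)^n}{[\zeta^N]\,(1-\zeta)^{-1/2}} .
\end{equation}
They vanish for $n>N$, since $z(0)=0$, and the denominator is $4^{-N}\binom{2N}N\asymp N^{-1/2}$. For $\nu=1/2$ we have $z=1-\sqrt{1-\zeta}$, and by Lagrange inversion the numerator is $2^{n-2N}\binom{2N-n}N$. This gives the weights in \eqref{intro}.

Apply the transfer theorem to $(1-\zeta)^{-1/2}(u^{z(\zeta)}-u)$, using \eqref{ulim}, and to $(1-\zeta)^{-1/2}(K^{z(\zeta)}-K)$, using \eqref{holder}. With $\alpha=\nu(1/2-\epsilon)$, this proves the following.

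\begin{prop}\label{main}
For every wall and all data satisfying \eqref{data}, the solution of \eqref{pde} is given at every $x\in\RR$ and $t>0$ by
\begin{equation}\label{solution}
u(x,t)=\lim_{N\to\infty}\sum_{n=0}^Nw_{N,n}\int_{-\infty}^\infty K_n(x,y,t)\,(1+b(y))f(y)\ud y,\qquad w_{N,n}=\prod_{i=0}^{n-1}\frac{2N-2i}{2N-i},
\end{equation}
with $K_n$ as in \eqref{Kn}. For $0<\alpha<1/4$, $N\ge1$ and $\ell\ge\sqrt t$,
\begin{equation}\label{error}
\Big|K(x,y,t)-\sum_{n=0}^Nw_{N,n}K_n(x,y,t)\Big|\le\frac{C_\alpha\,\ell^2}{t^{3/2}\mu_\ell(x)\mu_\ell(y)}\,N^{-\alpha},
\end{equation}
where $C_\alpha$ depends only on $\alpha$. For each $\alpha<1/2$, both statements hold with the weights \eqref{weights}, for suitable $\nu$ and $h$ depending only on $\alpha$.
\end{prop}

\noindent{\bf Remarks.}
\begin{itemize}
\item The two semi-infinite rods of \cite[Proposition~1]{DPS} have $\mathsf c=1$ and $\kappa=\sigma_L^2,\sigma_R^2$. With $e_0=1$, $b$ takes the two values $b_{L,R}=(\sigma_{L,R}^2-1)/(\sigma_{L,R}^2+1)$. Then $K^z(0,0,t)=(\pi t)^{-1/2}/(Y_L+Y_R)$, where $Y_{L,R}^2=(1+zb_{L,R})/(1-zb_{L,R})$. At $z=1$ we recognize the denominator $\sigma_L+\sigma_R$ of that proposition.
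\item Under $p=-ik$, the contour $\mathcal C$ is the contour $\partial D_0^+$ of \cite{DPS}, opened slightly. It is absent from \eqref{solution} because every term has been integrated exactly.
\item The wall enters the bound \eqref{error} only through two averages of $b$. The number of layers, their widths and their individual conductivities play no role.
\end{itemize}

\section{Ladders of resistances and capacities}\label{sec:ladder}

We now show that no choice of weights gives \eqref{error} with $\alpha=1/2$. Let
\[
E_N=\inf_{w_0,\dots,w_N}\ \sup_{b:\ \mu_1(0)\ge1/2}\ \Big|K(0,0,1)-\sum_{n=0}^Nw_nK_n(0,0,1)\Big| .
\]
Take weights for which the supremum, call it $E$, is at most $1$. For the constant walls $b=\tau\in[-1/2,1/2]$ we have $K_n(0,0,1)=a_n\tau^n$, where
\[
\sum a_n\tau^n=(4\pi)^{-1/2}(1-\tau)(1-\tau^2)^{-1/2},\qquad|a_n|\ge c(n+1)^{-1/2}.
\]
The polynomial $\sum w_na_n\tau^n$ is bounded by an absolute constant on $[-1/2,1/2]$, so $|w_n|\le C^N$. If two walls $A$ and $B$ agree on $(-\infty,x_1)$ with $x_1>0$, only paths with $L\ge2x_1$ distinguish them. By \eqref{local}, their values of $K_n(0,0,1)$ differ by at most $2e^{5n-x_1^2/4}$. So there is an absolute constant $C_1$ such that, if $x_1=C_1\sqrt N$ and both walls have $\mu_1(0)\ge1/2$, then
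\begin{equation}\label{AB}
|K_A(0,0,1)-K_B(0,0,1)|\le2E+e^{-N}.
\end{equation}

Fix an integer $k\ge1$ and a number $\Lambda\ge2$. Let $A$ have $b=1$ for $x<-1/2$ and $b=-1$ on $(-1/2,0)$. Starting at $0$, place resistances and capacities $R_1,M_1,\dots,R_k,M_k$ in this order, where $R_i=\Lambda^i$ and $M_i=\Lambda^{-i}/2k$. These are intervals of length $R_i/2$ with $b=-1$ and of length $M_i/2$ with $b=1$. Put $b=-1$ on the remaining half-line. For $x_1$ beyond the ladder, let $B$ be obtained from $A$ by setting $b=1$ for $x>x_1$. Both walls have $\mu_1(0)=1/2$.

Consider the solution of \eqref{ode} with $z=1$ that has $v=0$ and $-pj=1$ for $x\le-1/2$. The values $U_i$ of $v$ and $P_i$ of $-pj$ after the $i$-th capacity satisfy
\[
U_i=U_{i-1}+R_iP_{i-1},\qquad P_i=P_{i-1}+p^2M_iU_i,\qquad U_0=P_0=1 .
\]
Thus $P_k$ and $U_k$ are polynomials in $p^2$ of degrees $k$ and $k-1$. By uniqueness in \eqref{LM}, $P_k\ne0$ for $\Re p>0$. To the left of $x_1$ we have $G_A(\cdot,x_1)=v/P_k$, so
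\[
G_A(0,x_1)=1/P_k,\qquad G_A(x_1,x_1)=2x_1+O(1)\quad\text{as }x_1\to\infty,
\]
uniformly on $\mathcal C$. The wall $B$ imposes $v(x_1)=0$. Hence $G_A(0,0)-G_B(0,0)=G_A(0,x_1)^2/G_A(x_1,x_1)$, and
\[
\lim_{x_1\to\infty}2x_1\big(K_A(0,0,1)-K_B(0,0,1)\big)=\mathcal I[P_k^{-2}](1).
\]
As $\Lambda\to\infty$, the recursion shows that the coefficients of $P_k$ tend to those of $(1+p^2/2k)^k$. The right side then tends to the value at $1$ of a gamma density,
\[
\frac{(2k)^{2k}e^{-2k}}{(2k-1)!}\sim\sqrt{k/\pi}.
\]
By \eqref{AB}, $\liminf\sqrt N\,E_N\ge c\sqrt k$ for every $k$. Together with Proposition~\ref{main}, this gives the following.

\begin{prop}\label{rate}
$E_N=O(N^{-\alpha})$ for every $\alpha<1/2$, whereas $\sqrt N\,E_N\to\infty$. Thus weights satisfying \eqref{error} for all walls exist if and only if $\alpha<1/2$.
\end{prop}

\section{Domains of bounded contrast}\label{sec:contrast}

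Next we ask when the plain series $\sum u_n$ converges. The answer involves
\[
\Phi(z)=\int_0^\infty\frac{\mathrm d\xi}{\cosh\xi-z}=\frac a{\sin a},\qquad z=-\cos a,\quad0<\Re a<\pi .
\]
Let $\beta_*$ be the radius of the largest open disc about $0$ on which $|\arg\Phi|<\pi/4$. The integral shows that $\beta_*\ge2^{-1/2}$, and that $0\le\arg\Phi<\pi/2$ when $|z|<1$ and $\Im z\ge0$. Since $\arg\Phi(e^{i\xi})=\pi/4+\sqrt\xi/\pi+O(\xi)$ as $\xi\downarrow0$, we have $\beta_*<1$.

\subsection{Below the threshold}

Fix $\beta<\beta_*$. We show that $(z,p)$ is regular for every measurable $b$ with $|b|\le1$ when $|z|\le\beta$, $|\arg p|\le\pi/4+\eta$ and $\eta$ is small. By conjugation and the symmetry $(z,b)\to(-z,-b)$, we may assume that $\arg p\le0$ and $\Im z\ge0$. Then $\Im a\ge0$ and
\begin{equation}\label{argp}
-\pi/2<\arg(p/\Phi)\le0 .
\end{equation}
As $x$ decreases, $Y=j/v$ moves on the Riemann sphere with velocity $p(m_z-r_zY^2)$. We construct a closed curve that it can cross in one direction only. Consider the arc
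\[
\Gamma(\tau)=i\tan(\tau a/2)\cot(a/2),\qquad-1\le\tau\le1,
\]
from $-i$ to $i$. It is simple, since $|\Re(\tau a/2)|<\pi/2$. By the product formula for the sine, $\arg(\tau a/\sin\tau a)$ is nondecreasing from $0$ to $\arg\Phi$ on $0\le\tau\le1$. So $\Gamma'/\Gamma=a/\sin\tau a$ has positive real part for $\tau>0$, and the arc lies in the open unit disc except for its ends. The arc $1/\Gamma$ returns from $i$ to $-i$ outside the disc. Both arcs have derivative $i\Phi$ at their ends, so together they form a $C^1$ Jordan curve on the sphere.

Direct substitution shows that the velocity at $\Gamma(\tau)$ is
\begin{equation}\label{velocity}
-i\,\frac p\Phi\,\big((1-b)+(1+b)Q\big)\,\Gamma'(\tau),\qquad Q=\frac{1+z^2+2z\cos\tau a}{1-z^2}.
\end{equation}
We claim that $Q\ne0$ and $0\le\arg Q<\pi/2$. For $\tau=\pm1$ we have $Q=1$. For $|\tau|<1$, $Q$ is even in $a$ and extends holomorphically to $z\in\CC\setminus[1,\infty)$. It is real for $z<1$, and $Q(-1)=\tau^2$. Further,
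\[
Q=-1+O(|z|^{|\tau|-1})\ \text{ at }\infty,\qquad Q=\frac{1+\cos\pi\tau}{1-z}+O(|1-z|^{-1/2})\ \text{ at }1 .
\]
On the upper edge of the cut, where $z=\cosh\xi$, we have $\Im Q=2z\sin(\pi\tau)\sinh(\tau\xi)/(z^2-1)\ge0$. Cauchy's formula therefore gives
\[
Q=\tau^2+\int_{[1,\infty)}\frac{1+z}{s-z}\ud\lambda(s)
\]
with a nonzero positive measure $\lambda$. For $|z|<1$ and $\Im z\ge0$, the integrand has positive real part and nonnegative imaginary part. The claim follows.

By \eqref{argp} and \eqref{velocity}, the velocity points strictly to the right of $\Gamma$ for every $b\in[-1,1]$. The map $Y\to1/Y$ exchanges the velocity fields for $b$ and $-b$, so the same is true on the second arc.

We conclude by the usual invariant cone argument; compare \cite{ABY}. Let $\Omega$ be the domain to the right of the curve. The transfer matrices of \eqref{ode} over unit intervals form a compact set, by weak-$*$ compactness of $\{|b|\le1\}$. So the leftward M\"obius maps take $\overline\Omega$ into a fixed compact subset of $\Omega$, and they contract the hyperbolic metric of $\Omega$ by a fixed factor. Their nested images define a solution $\psi_+$ for which $Y$ stays in that compact set. The spherical derivative along $\psi_+$ of the map from $x+n$ to $x$ is $|\psi_+(x+n)|^2/|\psi_+(x)|^2$, so $\psi_+$ decays exponentially. The rightward maps give $\psi_-$ in the same way, on the other side of the curve. This proves regularity.

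The constants do not depend on $b$, hence by scaling not on $|p|$. By the Neumann series and compactness, the bound on the Green matrix is uniform in $z$ and $\arg p$. Thus $|K^z|\le Ct^{-1/2}e^{-c|x-y|/\sqrt t}$ for $|z|\le\beta$. Since $K_n$ is homogeneous of degree $n$ in $b$, Cauchy's estimate gives
\begin{equation}\label{geom}
|K_n(x,y,t)|\le C\,(\|b\|_\infty/\beta)^n\,t^{-1/2}e^{-c|x-y|/\sqrt t}.
\end{equation}
If $\|b\|_\infty<\beta$, then $\sum u_n$ converges absolutely. Its sum is $u$, because the weights in \eqref{solution} lie in $[0,1]$ and tend to $1$.

\subsection{Above the threshold}

Let $\beta_*<\beta<1$. By the open mapping theorem there is $z_1=-\cos a$ with $|z_1|<\beta$ and $\pi/4<\arg\Phi(z_1)<\pi/2$. Then $p_1=-i\Phi(z_1)$ satisfies $|\arg p_1|<\pi/4$. Let $b^\sharp$ equal $-\beta$ and $\beta$ on alternate unit intervals, with $b^\sharp=-\beta$ on $(-1/2,1/2)$, and put $z_0=z_1/\beta$. For $(z,p)=(z_0,p_1)$,
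\[
\psi=\big(\cos ax,\ i\sin(ax)\cot(a/2)\big)
\]
solves \eqref{ode} on $(-1/2,1/2)$. So this layer carries $(1,-i)$ to $(1,i)$. Exchanging the components shows that the next layer carries $(1,i)$ to $-(1,-i)$. Hence $\psi$ extends to an antiperiodic solution on $\RR$.

Let $b$ be a wall with values $\pm\beta$ and locally finitely many interfaces which contains, for each rational $\tau>0$, translates of arbitrarily long pieces of $b^\sharp(\tau x)$. Suppose that $\sup_n\|u_n(\cdot,1)\|_{L^2}<\infty$ for every $f\in L^2$. By the uniform boundedness principle, the operators on $L^2$ with kernels $K_n(\cdot,\cdot,1)$ have norms at most some $M$. By \eqref{local} this bound passes to the limit along translates, so it holds for each wall $b^\sharp(\tau x)$. By scaling it holds for $b^\sharp$ at the times $\tau^2$, and by continuity at all times. Taking Laplace transforms, the operators $G_n$ of $b^\sharp$ at $p_1$ have norms at most $M/\Re p_1^2$. So $T(z)=\sum z^nG_n$ is holomorphic in operator norm for $|z|<1$.

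Let $(v^z,j^z)$ solve \eqref{ode} for $b^\sharp$ and $p_1$, with value $(1,0)$ at $x=0$. For large $l$, take a smooth $\varphi$ that is constant near each interface, equal to $1$ on $[-l,l]$ and supported in $[-2l,2l]$, with $|\varphi'|+|\varphi''|\le C/l$. Put
\[
F^z=p_1^2m_z\varphi v^z-\big((\varphi v^z)'/r_z\big)'=-\big(\varphi''v^z+2\varphi'(v^z)'\big)/r_z .
\]
Then $T(z)F^z=\varphi v^z$ for small $z$, and so at $z_0$ by analytic continuation. But $\|F^{z_0}\|_{L^2}\le Cl^{-1/2}$, while $\|\varphi v^{z_0}\|_{L^2}\ge cl^{1/2}$. This contradicts the boundedness of $T(z_0)$, and we have proved the following.

\begin{prop}\label{threshold}
If $\|b\|_\infty<\beta_*$, then $K=\sum K_n$ and $u=\sum u_n$, and \eqref{geom} holds for each $\beta<\beta_*$, with constants depending only on $\beta$. The series for $u$ converges geometrically and uniformly in $t>0$, in $L^2$ if $f\in L^2$ and in $L^\infty$ if $f$ is bounded. For every $\beta\in(\beta_*,1)$ there are a wall of two materials, $b=\pm\beta$, and an $f\in L^2$ for which the terms $u_n(\cdot,1)$ are unbounded in $L^2$.
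\end{prop}

\noindent{\bf Remarks.}
\begin{itemize}
\item If the effusivity $\sqrt{\mathsf c\kappa}$ lies between $e_1$ and $e_2$, the choice $e_0=\sqrt{e_1e_2}$ gives $\|b\|_\infty\le(e_2-e_1)/(e_2+e_1)$. So no weights are needed when $e_2/e_1<(1+\beta_*)/(1-\beta_*)$. A numerical evaluation, not used in the proofs, gives $\beta_*\approx0.9745$, which corresponds to a ratio of about $77$.
\item The case $\|b\|_\infty=\beta_*$ is not decided by Proposition~\ref{threshold}. Proposition~\ref{main} applies to it, as it does to every wall.
\end{itemize}

\section{Other problems}\label{sec:other}

\subsection{Finite and semi-infinite domains}

Suppose that the wall ends on the right at $x=x_R$; a left end is handled in the same way. Boundary conditions are imposed by extending $b$ and $f$ to the line.
\begin{enumerate}
\item For the Dirichlet condition $u=\gamma^R$, put $b=1$ and $f=\gamma^R$ for $x>x_R$. Elements of $\mathcal H$ are constant and square integrable on this half-line, so they vanish there.
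\item For an insulated end, put $b=-1$ for $x>x_R$. The flux is constant and square integrable there, so it vanishes.
\item For the Robin condition $u-R_0J=\gamma^R$ with $R_0>0$, put $b=-1$ on an interval of length $R_0/2$, across which $u$ drops by $R_0J$, and continue as in the first case.
\end{enumerate}
With these extensions, \eqref{solution} is the solution of the boundary value problem.

\subsection{Time-dependent boundary temperatures}

Let the outside temperatures $\gamma^L(t)$ and $\gamma^R(t)$ of a finite wall be continuously differentiable. Let $u^{(0)}$ be the solution with initial value $f$ and outside temperatures frozen at $t=0$. Let $S^L$ and $S^R$ be the solutions with zero initial value in the wall and outside temperatures $(1,0)$ and $(0,1)$. All three are given by \eqref{solution}, and Duhamel's principle yields
\[
u(x,t)=u^{(0)}(x,t)+\int_0^t\Big(S^L(x,t-\tau)\,\dot\gamma^L(\tau)+S^R(x,t-\tau)\,\dot\gamma^R(\tau)\Big)\ud\tau .
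\]
Thus each problem solved in \cite[Propositions~1--4]{DPS} for two or three layers is solved here for an arbitrary wall. We do not treat the lower-order terms, complex coefficients and coupled boundary conditions that \cite{FD2} allows for smoother media.

\end{document}
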